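\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{observation}{Observation}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\smallskip}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\Box$\par\smallskip}

\begin{document}

\title{Fully Dynamic Matching Beyond the 3/2 Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give two deterministic fully dynamic algorithms that maintain the edges of a matching with approximation ratio \emph{strictly below} $3/2$, namely $3/2-1/\polylog(m)$, in arbitrary graphs with at most $m$ edges. The first has \emph{worst-case} update time $m^{1/4}\polylog(m)$. Such a running time was previously known only for ratio $3/2+\eps$; for ratio $3/2$, no bound polynomially below $\sqrt m$ had been proved. The second has \emph{amortized} update time $m^{1/4}/2^{\Omega(\sqrt{\log m})}$. It is the first asymptotic improvement on the $O(m^{1/4})$ bound of Bernstein and Stein, even for ratio $3/2+\eps$ in bipartite graphs.
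\end{abstract}

\section{Introduction}

In the fully dynamic matching problem, a graph changes by one edge insertion or deletion at a time, and an algorithm has to keep a large matching available after every change. The matching is \emph{$\alpha$-approximate} if a maximum matching is at most $\alpha$ times larger. The central question is how the time spent per update trades off against $\alpha$.

Bernstein and Stein \cite{BS15} established one of the best-known points of this trade-off. In bipartite graphs with $m$ edges, they maintain a $(3/2+\eps)$-approximate matching in deterministic worst-case time $O(m^{1/4}\eps^{-2.5})$. Their theorem has since been extended and its proof simplified, but neither the ratio $3/2$ nor the time $m^{1/4}$ has been improved without giving up the other. We go past both.

\subsection{Previous Work}

We write $n$ for the number of vertices, and $\Ot(\cdot)$ hides polylogarithmic factors.

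The algorithm of \cite{BS15} rests on a sparse subgraph called an \emph{edge degree constrained subgraph} (EDCS). Bernstein and Stein \cite{BS16} extended their result to general graphs with amortized time. Grandoni, Schwiegelshohn, Solomon and Uzrad \cite{GSSU22} obtained worst-case time $O(m^{1/4}\eps^{-2.5}+\eps^{-6})$ in general graphs, and Kiss \cite{Kiss22} gave a worst-case algorithm that periodically rebuilds a ``damaged'' EDCS. Faster algorithms are known for larger ratios; see Behnezhad and Khanna \cite{BK22}.

For ratio $3/2$ or below, the known bounds are about quadratically larger. Neiman and Solomon \cite{NS13} achieve ratio $3/2$ in time $O(\sqrt m)$, and Gupta and Peng \cite{GP13} achieve $1+\eps$ in time $O(\sqrt m\,\eps^{-2})$. With randomization, the resulting $O(n)$ bound was lowered to $n/(\log^* n)^{\Omega(1)}$ by Assadi, Behnezhad, Khanna and Li \cite{ABKL23}, and to $n/2^{\Omega(\sqrt{\log n})}$ in bipartite graphs by Liu \cite{Liu24}; see also \cite{MS25}. Following Behnezhad and Ghafari \cite{BG24}, Assadi, Khanna and Kiss \cite{AKK25} gave a randomized $(1+\eps)$-approximation in amortized time $n^{o(1)}\cdot\mathrm{ORS}(n)$, where $\mathrm{ORS}(n)$ measures the density of ordered Ruzsa--Szemer\'edi graphs. Their algorithm would be faster than ours if this quantity were small, but the best upper bound known for it is $n^{1-o(1)}$.

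More is known if only the \emph{size} of the matching is required. Behnezhad \cite{B23} beats $3/2$ in bipartite graphs in about $\sqrt n$ time, and Bhattacharya, Kiss and Saranurak \cite{BKS23} achieve $1+\eps$ in time $m^{1/2-\Omega_\eps(1)}$. These algorithms do not maintain the edges of a matching.

\subsection{Results}

In both theorems, $G$ is a graph, not necessarily bipartite, that starts empty and undergoes edge insertions and deletions. The number $m$ is a given upper bound on its number of edges, at least a suitable absolute constant, and $c$ is an absolute constant.

\begin{theorem}\label{thm:worst}
A $(3/2-1/\log^c m)$-approximate matching of $G$ can be maintained deterministically in worst-case update time $O(m^{1/4}\log^c m)$.
\end{theorem}

For the ratio $3/2$, this improves the update time from $m^{1/2-o(1)}$ to $\Ot(m^{1/4})$. Allowing amortization, we improve the ratio and the time of \cite{BS15} together.

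\begin{theorem}\label{thm:amortized}
A $(3/2-1/\log^c m)$-approximate matching of $G$ can be maintained deterministically in amortized update time $m^{1/4}/2^{\Omega(\sqrt{\log m})}$.
\end{theorem}

Taking $m=n^2$ gives the bounds $\Ot(\sqrt n)$ and $\sqrt n/2^{\Omega(\sqrt{\log n})}$. Both theorems come from a new sparsifier, which also has the following static consequence.

\begin{corollary}\label{cor:static}
For large $n$, every $n$-vertex graph $J$ has a subgraph $S$ with $\Ot(n)$ edges such that, for every graph $I$ on the same vertices, $S\cup I$ contains a $(3/2-1/\polylog(n))$-approximate matching of $J\cup I$.
\end{corollary}

Goel, Kapralov and Khanna \cite{GKK12} showed that a \emph{constant} gain over $3/2$ in this statement requires $n^{1+\Omega(1/\log\log n)}$ edges. So for sparsifiers of near-linear size the gain has to tend to zero.

\paragraph{Remark:} We do not obtain a constant gain over $3/2$ or an exponent below $1/4$, and the speedup in Theorem~\ref{thm:amortized} is only amortized. Section~\ref{sec:conclusion} returns to these questions.

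\subsection{Techniques}

An EDCS with parameter $\beta$ is a subgraph in which the endpoint degrees of each included edge sum to at most about $\beta$, and those of each omitted edge sum to at least about $\beta$. It can lose a third of the matching, but only in a rigid way; Behnezhad \cite{B23} used this rigidity to estimate the matching size. In a tight instance, the EDCS is essentially a $(\beta/2)$-regular bipartite graph between two sets $Z$ and $C$, and the matching edges that it misses lie inside $Z$. In the bipartite double cover, this gives a cut that almost no EDCS edge crosses and that every missed edge crosses.

The algorithm cannot know this cut, which depends on future updates. It can, however, compute an expander decomposition of the double cover, and the parts will nearly respect every such cut. Most missed edges therefore run between parts. We build a second EDCS, \emph{biased} so that edges between parts have a slightly higher degree threshold. If this layer is also tight, then many of its own edges must run between parts. We decompose the union of the layers and repeat. Each tight layer forces many parts to double in size, so $O(\log m)$ layers cannot all be tight.

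It matters that the bias is small. Each layer is then still an approximate EDCS of the whole graph, so its rigidity does not depend on the earlier layers and errors do not compound.

To get below $m^{1/4}$, we observe that a layer can be built by asking only whether small rectangles of the adjacency matrix contain an edge, and that few answers are ``yes''. In this situation the online matrix-vector algorithm of Larsen and Williams \cite{LW17} needs no sampling. The counting method of Chan and Williams \cite{CW16} makes the rest of it deterministic.

Several other ideas are borrowed. Liu \cite{Liu24} first applied \cite{LW17} to dynamic matching. Periodic recomputation is from \cite{GP13}, damaged vertices from \cite{Kiss22}, and the marking sparsifier from Solomon \cite{Sol18}. Behnezhad \cite{B21} analyzed the EDCS through odd components, and edge-dependent thresholds occur in the weighted EDCS of Huang and Sellier \cite{HS22}. Alternating between a partition and a layer that crosses it is in the spirit of the cut-matching game \cite{KRV09}.

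\section{Preliminaries}

All graphs are simple, have vertex set $V$, and are identified with their edge sets. By recycling the names of isolated vertices we may assume $|V|\le 2m$. We write $d_H(v)$ for the degree of $v$ in $H$ and $\mu(H)$ for the size of a maximum matching. Logarithms are binary, and from now on $\Ot(\cdot)$ hides powers of $\log m$. Dictionaries are balanced search trees. To maintain a matching means to point, after each update, to a stored list of its edges.

The endpoints of a maximum matching cover all edges, which gives the following.

\begin{observation}\label{obs:edges}
A graph $H$ with maximum degree at most $\Delta$ and $\mu(H)\le k$ has at most $2k\Delta$ edges.
\end{observation}

A graph has \emph{conductance at least $\phi$} if every cut has at least $\phi$ times as many edges as the smaller of the volumes (degree sums) of its two sides. We use two static algorithms.

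\begin{lemma}[\cite{DP14}]\label{lem:static}
In a graph $H$ with $M$ edges, a matching of size at least $(1-\eps)\mu(H)$ can be found deterministically in time $O(M\eps^{-1}\log\eps^{-1})$.
\end{lemma}

\begin{lemma}[\cite{CGLNPS20}]\label{lem:expander}
Given a graph with $M\ge2$ edges and $\eps\in(0,1]$, one can deterministically partition its vertices, in time $M^{1.1}\eps^{-O(1)}$, so that at most $\eps M$ edges join different parts and each part induces a graph of conductance $\Omega(\eps/\log^{O(1)}M)$.
\end{lemma}

This is the expander decomposition of \cite{CGLNPS20} with its trade-off parameter set to a large constant. Isolated vertices are implicit singleton parts.

\paragraph{Double covers.}
The \emph{double cover} $\widehat H$ of $H$ has vertex set $V\times\{0,1\}$. Each edge $uv$ of $H$ contributes two \emph{lifts}, $\{(u,0),(v,1)\}$ and $\{(v,0),(u,1)\}$. Given a partition $\cP$ of $V\times\{0,1\}$, an edge is \emph{$\cP$-internal} if at least one of its lifts lies within a part, and \emph{$\cP$-external} otherwise.

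\paragraph{Cores.}
Let each vertex $v$ of a dynamic graph mark $\min\{\Delta,d(v)\}$ of its edges. The \emph{$\Delta$-core} consists of the edges marked at both ends \cite{Sol18}. A vertex that loses a marked edge marks another one if it can. Thus each update causes at most three changes to the core and takes $\Ot(1)$ worst-case time. The next lemma is proved in Appendix~\ref{app:cores}.

\begin{lemma}\label{lem:core}
(a) If $\mu(G)\le k$, then the $4k$-core of $G$ has a matching of size $\mu(G)$.

(b) Let each vertex of $G$ be called light or heavy, where light vertices have degree at most $2\theta\le\Delta$. Let $G'$ consist of the edges with two heavy ends together with the $\Delta$-core of the remaining edges. Then $\mu(G')\ge(1-4\theta/\Delta)\mu(G)$.
\end{lemma}

\section{The Framework}\label{sec:framework}

We first fix the parameters. Let $r=\lceil 31\log(6m)\rceil$. Let $\phi\le1$ be the conductance that Lemma~\ref{lem:expander} guarantees for $\eps=1/(6000r^2)$ on graphs with at most $2m$ edges. Let $c_1$ be a sufficiently small absolute constant that is a power of two, and put
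\[
\eta=\text{the largest power of two that is at most } c_1\phi/r,\qquad \gamma=c_1\eta .
\]
Then $1/\gamma=\Ot(1)$. The \emph{degree bound} $\beta\ge\gamma^{-2}$ and the \emph{scale} $k\in[1,2m]$ are also powers of two. Below, $J$ is a graph with at most $m$ edges, which should be thought of as an old snapshot of the dynamic graph.

\begin{definition}\label{def:biased}
For a partition $\cP$ of $V\times\{0,1\}$, let $\tau(e)=(1-\eta)\beta$ if $e$ is $\cP$-internal and $\tau(e)=\beta$ otherwise. A subgraph $H\subseteq J$ of maximum degree at most $\beta$ is a \emph{$\cP$-biased EDCS of $J$ with damaged set $D\subseteq V$} if every edge $uv\in J$ with $u,v\notin D$ satisfies:
\begin{description}
\item[(P1)] if $uv\in H$, then $d_H(u)+d_H(v)\le\tau(uv)+4\gamma\beta$;
\item[(P2)] if $uv\notin H$, then $d_H(u)+d_H(v)\ge\tau(uv)-4\gamma\beta$.
\end{description}
\end{definition}

\begin{definition}\label{def:layered}
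Let $\cP_0$ be the partition into singletons. A \emph{layered EDCS} of $J$ is a union $S=H_1\cup\dots\cup H_r$, together with sets $D_j$ and partitions $\cP_j$, such that the following hold for $1\le j\le r$, where $S_j=H_1\cup\dots\cup H_j$:
\begin{description}
\item[(L1)] $H_j$ is a $\cP_{j-1}$-biased EDCS of $J$ with damaged set $D_j$, and $|H_j|\le3\beta k$ and $|D_j|\le\gamma k/r$;
\item[(L2)] each part of $\cP_j$ induces a graph of conductance at least $\phi$ in $\widehat S_j$, and at most $\beta k/(1000r)$ edges of $\widehat S_j$ join different parts.
\end{description}
\end{definition}

The layers $H_j$ may share edges.

\begin{definition}
A graph $G$ is a \emph{successor} of $J$ if $k/2\le\mu(G)\le k$ and $|J\setminus G|\le\gamma\beta k$.
\end{definition}

\paragraph{Algorithm Outline:}
We run one instance for each scale $k$ and point to the largest of their matchings. About every $\gamma\beta k$ updates, an instance builds a layered EDCS of the current graph. About every $\gamma k$ updates, it computes a near-maximum matching among the surviving edges of the layered EDCS and the recently inserted edges.

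\medskip
The next theorem, proved in Section~\ref{sec:matching}, is the main step of the paper.

\begin{theorem}\label{thm:structure}
Let $S$ be a layered EDCS of $J$, let $G$ be a successor of $J$, and let $W=(S\cap G)\cup(G\setminus J)$. Then $\mu(W)\ge(2/3+\gamma)\mu(G)$.
\end{theorem}

\subsection{Worst-Case Update Time}

To \emph{sparsify} $J$ means either to output a layered EDCS of $J$ or to report correctly that $J$ has no successor. The following is proved in Section~\ref{sec:scan}.

\begin{theorem}\label{thm:build}
A graph $J$ can be sparsified deterministically in time $\Ot(|J|+\beta k\,m^{1/8})$.
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:worst}}
Let $\beta$ be a power of two within a factor $2$ of $m^{1/4}$. Fix a scale $k$ and let $G_k$ be the $4k$-core of $G$. We measure time in updates of $G_k$, and put $\ell=\gamma\beta k/4$ and $\ell'=\lfloor\gamma k/100\rfloor\le\ell$. The instance runs two kinds of jobs.

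A \emph{slow job} starts every $\ell$ updates, and its work is spread evenly over the next $\ell$ updates. If $G_k$ has more than $8k^2+\beta k$ edges when the job starts, it returns $S=\emptyset$. Otherwise it walks through the edges that were in $G_k$ at its start, and copies into $J$ those still present when it reaches them. It then sparsifies $J$ and returns the layered EDCS $S$, or $S=\emptyset$ if $J$ has no successor. The empty graph at time $0$ counts as a completed slow job. Since
\[
|J|\le\min\{m,8k^2+\beta k\}\le3k\sqrt m+\beta k,
\]
the cost per update is $\Ot(\sqrt m/\beta+m^{1/8})$.

A \emph{fast job} starts every $\ell'$ updates and is spread over the next $\ell'$ updates. If $\ell'=0$, it runs in full after every update. It takes the output $S$ of the last completed slow job and the set $I$ of edges inserted since that job started. It collects the edges of $S\cup I$ that are still present, and applies Lemma~\ref{lem:static} to them with $\eps=\gamma/10$. Finally it stores the resulting matching edge by edge, omitting edges that have been deleted. Later deletions are applied to the stored matching directly. The matching of the instance is that of its last completed fast job. As $|S\cup I|=\Ot(\beta k)$ and $k/\max\{1,\ell'\}=\Ot(1)$, the cost per update is $\Ot(\beta)$.

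There are $O(\log m)$ scales, so the worst-case update time is $\Ot(m^{1/4})$.

For the approximation, consider a moment at which $\mu=\mu(G)\ge1$, and the scale with $k/2<\mu\le k$. By Lemma~\ref{lem:core}(a), $\mu(G_k)=\mu$. More than $k/2$ updates have occurred, so some fast job has completed. The fast job in use started at most $2\ell'$ updates ago, and its slow job started at most $2\ell+2\ell'\le\gamma\beta k$ updates ago. By Observation~\ref{obs:edges}, $G_k$ now has at most $8k^2$ edges, so that slow job did copy a graph $J$. Moreover $G_k$ is a successor of $J$, so $S$ is a layered EDCS of $J$.

By Theorem~\ref{thm:structure}, $W=(S\cap G_k)\cup(G_k\setminus J)$ has a matching of size at least $(2/3+\gamma)\mu$. Every edge of $G_k\setminus J$ was inserted after the slow job started. Hence the fast job collected all of $W$, apart from at most $2\ell'$ edges inserted after its own start. At most $2\ell'$ edges of its matching have been deleted. Since $\ell'\le\gamma\mu/50$, the stored matching has size at least
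\begin{equation}\label{eq:ratio}
(1-\gamma/10)(2/3+\gamma)\mu-4\ell'\ \ge\ (2/3+\gamma/2)\mu .
\end{equation}
As $1/\gamma=\Ot(1)$, the theorem follows.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:static}}
Take $m=n^2$ and $\beta=\gamma^{-2}$. Sparsify $J$ at every scale $k\le n$, and let $S$ be the union of the outputs. It has $O(r\beta n)$ edges. If $J\cup I$ is nonempty, it is a successor of $J$ at one of these scales, and Theorem~\ref{thm:structure} applies.
\end{proofof}

\subsection{Amortized Update Time}

For Theorem~\ref{thm:amortized} we must sparsify a dense graph without reading all of it. The following is proved in Section~\ref{sec:fast}.

\begin{theorem}\label{thm:fast}
There is $g=2^{\Theta(\sqrt{\log m})}$ with the following property. Consider a dynamic graph, initially empty and with at most $m$ edges, whose edges are divided into a \emph{sparse part} of maximum degree at most $\Delta$ and a \emph{dense part}. Suppose that the ends of the dense edges occupy distinct slots of an array of length $N\ge m^{1/16}$. With $m^{1/8+o(1)}$ amortized time per update, one can deterministically sparsify the current graph on request, at any scale $k$, in amortized time $\Ot(k\Delta+N^2/g^2+\beta k\,m^{1/8})$.
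\end{theorem}

\begin{proofof}{Theorem~\ref{thm:amortized}}
Put $q=\sqrt g$, $\theta=\lceil\sqrt m/q\rceil$ and $\Delta=16\theta/\gamma$. Vertices start light. A vertex turns heavy when its degree reaches $2\theta$, and turns light again when its degree falls to $\theta$. Each heavy vertex holds one of $N=\lceil2m/\theta\rceil=O(q\sqrt m)$ slots.

We maintain the graph $G'$ of Lemma~\ref{lem:core}(b), so $\mu(G')\ge(1-\gamma/4)\mu(G)$. Its dense part consists of the edges with two heavy ends, and its sparse part is the $\Delta$-core of the remaining edges. When a vertex changes class, we move its edges one at a time, assigning its slot before the moves or releasing it afterwards. Such a change moves at most $2\theta$ edges and follows at least $\theta$ updates at that vertex. So $G'$ undergoes $O(1)$ amortized updates per update of $G$.

Let $\beta$ be a power of two within a factor $2$ of $(\sqrt m/q)^{1/2}$, and run the algorithm of Theorem~\ref{thm:worst} on $G'$ with this $\beta$. At scales $k<\sqrt m/q$ nothing else changes, and $|J|\le8k\sqrt m/q+\beta k$. At larger scales we use $G'$ in place of its core. There we execute each slow job at once by Theorem~\ref{thm:fast}, and charge it to the preceding $\ell$ updates. At these scales
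\[
k\Delta+N^2/g^2=\Ot(k\sqrt m/q+m/q^2)=\Ot(k\sqrt m/q).
\]
Thus at every scale a slow job costs $\Ot(k\sqrt m/q+\beta k\,m^{1/8})$. The amortized update time is
\[
\Ot\big(\beta+\sqrt m/(q\beta)\big)+m^{1/8+o(1)}=m^{1/4}/2^{\Omega(\sqrt{\log m})}.
\]
The derivation of (\ref{eq:ratio}) applies to $G'$. It gives a matching of size at least $(2/3+\gamma/2)(1-\gamma/4)\mu(G)\ge(2/3+\gamma/4)\mu(G)$.
\end{proofof}

\section{A Layered EDCS Beats Two Thirds}\label{sec:matching}

This section proves Theorem~\ref{thm:structure}. The constants in $O(\cdot)$ are absolute and do not depend on $c_1$. Write $\mu=\mu(G)$ and $\nu=\mu(W)$, and suppose for contradiction that
\[
\nu\le(2/3+\gamma)\mu .
\]

Let $D=D_1\cup\dots\cup D_r$, so $|D|\le\gamma k$. Take a maximum matching of $G$ and discard the edges touching $D$. This leaves a matching $M$ with $|M|\ge\mu-\gamma k$. By the Tutte--Berge formula there is a set $C\subseteq V$ with
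\[
\nu=|C|+\sum_{K}\lfloor|K|/2\rfloor ,
\]
where $K$ ranges over the components of $W-C$. Call a component \emph{large} if it has at least $1/\gamma$ vertices, and \emph{small} otherwise. Let $B$ be the union of the large components.

An edge of $M$ that joins two different components is not in $W$, so it lies in $J\setminus S$. It therefore satisfies (P2) in \emph{every} layer. Among these edges, let $X$ be those with both ends in small components, and $Y$ those with exactly one. Put $x=|X|$ and $y=|Y|$. Let $Z$ be the set of ends of edges of $X\cup Y$ that lie in small components, and let $Z'$ be the set of ends of edges of $Y$ that lie in $B$. Note that $|Z|+|Z'|\le2k$ and $|C|\le k$.

\begin{lemma}\label{lem:count}
We have $2x+y\ge|C|+|B|/2-10\gamma k$ and $2x+y\ge k/3-7\gamma k$.
\end{lemma}

\begin{proof}
Each large component contributes at least $1/(3\gamma)$ to $\nu$, so there are at most $3\gamma k$ of them. Hence
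\[
|C|+|B|/2+\sum_{K\text{ small}}\lfloor|K|/2\rfloor\le\nu+\tfrac32\gamma k .
\]
An edge of $M$ touches $C$, lies inside a small component, belongs to $X\cup Y$, or has both ends in $B\setminus Z'$. There are at most $(|B|-y)/2$ edges of the last kind. So $\mu-\gamma k\le|M|\le\nu+x+y/2+\frac32\gamma k$, which gives $2x+y\ge2(\mu-\nu)-5\gamma k$. Our assumption on $\nu$ implies both
\[
2(\mu-\nu)\ge\nu-3\gamma k\qquad\text{and}\qquad 2(\mu-\nu)\ge k/3-2\gamma k .
\]
The two claims follow.
\end{proof}

\subsection{A Single Layer}

The cut described in the introduction is
\[
U=(Z\times\{0\})\cup(C\times\{1\}).
\]
For $0\le j\le r$, let $x_j$ be the number of $\cP_j$-internal edges in $X$. In particular $x_0=0$. Parts (a) and (b) of the next lemma say that each layer is rigid. Part (c) says that if most of $X$ is external, then the bias forces many external edges into the layer.

\begin{lemma}\label{lem:layer}
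For every $1\le j\le r$:
\begin{enumerate}
\item[(a)] $O(\eta\beta k)$ edges of $\widehat H_j$ have exactly one end in $U$;
\item[(b)] all but $O(\eta k)$ edges of $X$ have both ends of degree at least $\beta/4$ in $H_j$;
\item[(c)] at least $\beta\,(k/6-x_{j-1}-O(c_1k))$ edges of $H_j$ join $Z$ to $C$ and are $\cP_{j-1}$-external.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H_j$ and $\delta(v)=d_H(v)/\beta\in[0,1]$. Let $\iota(e)$ be $1$ if $e$ is $\cP_{j-1}$-internal and $0$ otherwise.

An \emph{arc} is an ordered pair $(z,w)$ with $z\in Z\cup Z'$ and $zw\in H$, and it has \emph{mass} $1/\beta$. It is \emph{regular} if $zw\in G$, neither end is in $D$, and $z$ and $w$ are not in the same small component. At most $\gamma\beta k$ edges of $H$ are missing from $G$, and at most $\gamma\beta k$ touch $D$. A vertex has fewer than $1/\gamma\le\gamma\beta$ neighbors in its own small component. So the irregular arcs have total mass $O(\gamma k)$.

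The edge of a regular arc lies in $W$. Hence regular arcs from $Z$ end in $C$, and regular arcs from $Z'$ end in $B\cup C$. By (P1), every regular arc satisfies
\begin{equation}\label{eq:p1}
1-\delta(w)\ \ge\ \delta(z)+\eta\,\iota(zw)-4\gamma .
\end{equation}
Put $a(z)=1$ for $z\in Z$ and $a(z)=1/2$ for $z\in Z'$. We bound from both sides the quantity
\[
\Sigma=\frac4\beta\sum_{(z,w)\text{ regular}}a(z)\,(1-\delta(w)).
\]

\emph{Lower bound.} Let $\xi$ be the mass of the regular arcs from $Z$ whose edges are internal. The arcs from $z$ have total mass $\delta(z)$, so (\ref{eq:p1}) gives
\[
\Sigma\ \ge\sum_{z\in Z\cup Z'}4a(z)\delta(z)^2+4\eta\xi-O(\gamma k).
\]
We group the sum by the edges $uv\in X\cup Y$. By (P2), each has $\delta(u)+\delta(v)\ge1-\eta\,\iota(uv)-4\gamma$. For $uv\in X$ this gives
\begin{align*}
4\delta(u)^2+4\delta(v)^2&=2(\delta(u)+\delta(v))^2+2(\delta(u)-\delta(v))^2\\
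&\ge2-4\eta\,\iota(uv)-16\gamma+2(\delta(u)-\delta(v))^2 .
\end{align*}
For $uv\in Y$ with $v\in Z'$, the Cauchy--Schwarz inequality gives
\[
4\delta(u)^2+2\delta(v)^2\ge\tfrac43(\delta(u)+\delta(v))^2\ge\tfrac54 .
\]
Writing $\Psi=\sum_{uv\in X}(\delta(u)-\delta(v))^2$, we obtain
\begin{equation}\label{eq:lower}
\Sigma\ \ge\ 2x+\tfrac54y+2\Psi+4\eta\xi-4\eta x_{j-1}-O(\gamma k).
\end{equation}

\emph{Upper bound.} Now we group the arcs by their end $w$. If $w\in B$, its regular arcs come from $Z'$ and contribute at most $2\delta(w)(1-\delta(w))\le1/2$.

If $w\in C$, let $\sigma(w)\in[0,1]$ be $\delta(w)$ minus the mass of the regular arcs from $Z$ to $w$. The arcs from $Z'$ to $w$ have mass at most $\sigma(w)$. Abbreviating $\delta=\delta(w)$, $\sigma=\sigma(w)$ and $t=2\delta-1$, the contribution of $w$ is at most
\[
4(\delta-\sigma/2)(1-\delta)=1-\sigma/2-t^2+\sigma\,(t-1/2)\le1-\sigma/2 .
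\]
The last step uses $\max\{0,t-1/2\}\le t^2$. Therefore
\begin{equation}\label{eq:upper}
\Sigma\ \le\ |C|+|B|/2-\tfrac12\sum_{w\in C}\sigma(w).
\end{equation}

\emph{Consequences.} Combining (\ref{eq:lower}), (\ref{eq:upper}) and the first inequality of Lemma~\ref{lem:count} yields
\[
\frac y4+2\Psi+\frac12\sum_{w\in C}\sigma(w)+4\eta\xi\ \le\ 4\eta x_{j-1}+O(\gamma k).
\]
All terms on the left are nonnegative. Since $x_{j-1}\le k$ and $\gamma=c_1\eta$, each of $y$, $\Psi$ and $\sum_w\sigma(w)$ is $O(\eta k)$, and $\xi\le x_{j-1}+O(c_1k)$.

For (a), suppose that the lift $\{(u,0),(v,1)\}$ has exactly one end in $U$. Either $u\in Z$ and $v\notin C$, so that $(u,v)$ is an irregular arc, or $u\notin Z$ and $v\in C$, so that the edge is counted in $\sigma(v)$. There are $O(\eta\beta k)$ such lifts.

For (b), all but $16\Psi$ edges $uv\in X$ have $|\delta(u)-\delta(v)|\le1/4$. All of them have $\delta(u)+\delta(v)\ge3/4$.

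For (c), the second inequality of Lemma~\ref{lem:count} and the bound on $y$ give $x\ge k/6-O(\eta k)$. By (P2), the regular arcs from $Z$ have mass at least
\[
x(1-\eta-4\gamma)-O(\gamma k)\ge k/6-O(\eta k).
\]
They correspond to distinct edges from $Z$ to $C$. Subtracting $\xi$ and using $\eta\le c_1$ proves the claim.
\end{proof}

\subsection{Many Layers}

Because the cut $U$ is sparse, the expanders nearly respect it. This keeps most of $X$ external.

\begin{lemma}\label{lem:internal}
For every $0\le j\le r$, we have $x_j\le k/1000+O(c_1k)$.
\end{lemma}

\begin{proof}
We may assume $j\ge1$. Each part $P$ of $\cP_j$ splits into $P\cap U$ and $P\setminus U$. Call the side of smaller volume in $\widehat S_j[P]$ the \emph{minority} of $P$, breaking ties arbitrarily. By Lemma~\ref{lem:layer}(a), $O(r\eta\beta k)$ edges of $\widehat S_j$ have exactly one end in $U$. By (L2), the minorities therefore have total volume
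\[
O(r\eta\beta k/\phi)=O(c_1\beta k),
\]
where each volume is measured inside its own part.

An internal edge of $X$ has a lift $\{(u,0),(v,1)\}$ within one part. We have $(u,0)\in U$ and $(v,1)\notin U$, because $u,v\in Z$ and $Z\cap C=\emptyset$. So one of these two vertices is in a minority. Since $X$ is a matching, different edges give different minority vertices.

By Lemma~\ref{lem:layer}(b) for $H_1\subseteq S_j$, all but $O(\eta k)$ of these vertices have degree at least $\beta/4$ in $\widehat S_j$. Such a vertex has at least $\beta/8$ edges inside its part, or at least $\beta/8$ edges leaving it. The volume bound allows $O(c_1k)$ vertices of the first kind. By (L2), there are at most $16k/(1000r)\le k/1000$ of the second kind.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:structure}}
Take $c_1$ small enough. By Lemmas~\ref{lem:layer}(c) and~\ref{lem:internal}, each $H_j$ has at least $\beta k/8$ edges $zw$, with $z\in Z$ and $w\in C$, that are $\cP_{j-1}$-external. Let $L_j$ be the set of their lifts $\{(z,0),(w,1)\}$. These lifts lie inside $U$.

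For $0\le j\le r$, let $\cQ_j$ be the common refinement of $\cP_j,\cP_{j+1},\dots,\cP_r$, restricted to $U$. Then $\cQ_{j-1}$ refines $\cQ_j$. Every edge of $L_j$ joins different parts of $\cP_{j-1}$, and hence of $\cQ_{j-1}$. On the other hand, $L_j\subseteq\widehat S_i$ for all $i\ge j$. So by (L2), at most $r\cdot\beta k/(1000r)$ edges of $L_j$ join different parts of $\cQ_j$.

Thus at least $\beta k/10$ edges of $L_j$ join two parts of $\cQ_{j-1}$ that lie in the same part of $\cQ_j$. For each such edge, consider the end lying in the smaller of the two parts. Its part at least doubles in size from $\cQ_{j-1}$ to $\cQ_j$. A vertex meets at most $\beta$ edges of $L_j$, so at least $k/10$ vertices double at step $j$.

Since $|U|\le3k$, no vertex doubles more than $\log(3k)$ times. Hence $rk/10\le3k\log(3k)$, and so $r\le30\log(6m)$. This contradicts the choice of $r$.
\end{proofof}

\section{Constructing a Layered EDCS}\label{sec:build}

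\subsection{Scanning the Edges}\label{sec:scan}

We build one layer by local search, for a given partition $\cP$ with thresholds $\tau$. Put $\rho=\gamma\beta$. Start with $H=\emptyset$, write $d$ for its current degrees, and let $\bar d(v)$ be $d(v)$ rounded up to a multiple of $\rho$. There are two \emph{moves}:
\begin{itemize}
\item insert $uv\in J\setminus H$ if $\bar d(u)+\bar d(v)\le\tau(uv)-\rho$;
\item delete $uv\in H$ if $d(u)+d(v)\ge\tau(uv)+\rho$.
\end{itemize}
A \emph{round} examines each edge of $J$ once, in any order, and makes a move on it if one applies. We abort as soon as $|H|>3\beta k$. Otherwise we stop after the first round with at most $\gamma\rho k/(4r)$ moves. The damaged set consists of the vertices touched by more than $\rho/2$ moves in that last round.

\begin{lemma}\label{lem:search}
The search ends after $\Ot(1)$ rounds and $\Ot(\beta k)$ moves. If it aborts, then $J$ has no successor. Otherwise its output satisfies (L1) for the partition $\cP$.
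\end{lemma}

\begin{proof}
An edge is inserted only when both ends have degree below $\beta$, so degrees never exceed $\beta$. Consider the potential
\[
\Phi=\sum_{e\in H}\tau(e)-\frac12\sum_vd(v)^2 .
\]
Inserting $uv$ changes it by $\tau(uv)-d(u)-d(v)-1$, and deleting $uv$ changes it by $d(u)+d(v)-\tau(uv)-1$. Either move thus gains at least $\rho-1$. Since $\Phi$ starts at $0$ and $\Phi\le\beta|H|$, there are $O(\beta k/\gamma)$ moves. It follows that there are $O(r/\gamma^3)$ rounds.

Suppose that the search aborts. Any $G$ with $|J\setminus G|\le\gamma\beta k$ contains more than $2\beta k$ edges of $H$. By Observation~\ref{obs:edges}, $\mu(G)>k$, so $G$ is not a successor.

Suppose that it stops normally. The damaged set has at most $2\cdot\frac{\gamma\rho k}{4r}\cdot\frac2\rho=\gamma k/r$ vertices. Consider an edge $uv$ with undamaged ends, just after its examination in the last round. If it is in $H$, then $d(u)+d(v)\le\tau(uv)+\rho$. If it is not, then $d(u)+d(v)\ge\tau(uv)-3\rho$, allowing for the rounding. In the rest of the round its membership in $H$ is unchanged, and $d(u)+d(v)$ changes by at most $\rho$. This gives (P1) and (P2).
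\end{proof}

\begin{proofof}{Theorem~\ref{thm:build}}
For $j=1,\dots,r$, build $H_j$ by Lemma~\ref{lem:search} with $\cP=\cP_{j-1}$. If the search aborts, report that there is no successor. Otherwise obtain $\cP_j$ by applying Lemma~\ref{lem:expander} to $\widehat S_j$ with $\eps=1/(6000r^2)$. Since $\widehat S_j$ has at most $\min\{2m,6r\beta k\}$ edges, this gives (L2) in time $\Ot(\beta k\,m^{0.1})$. The rounds take $\Ot(|J|)$ time in total.
\end{proofof}

\subsection{Skipping Most of the Edges}\label{sec:fast}

To speed up the rounds we use the following deterministic variant of the algorithm of Larsen and Williams \cite{LW17}. It is proved in Appendix~\ref{app:rect}.

\begin{lemma}\label{lem:rect}
For large $b$ there is an integer $g=2^{\Theta(\sqrt{\log b})}$ and a deterministic data structure for a $b\times b$ Boolean matrix, initially zero, with two operations: change an entry, and ask whether a given set of rows and a given set of columns share a $1$. A sequence of $s_0$ changes and $s$ queries, of which $s_1$ are answered ``yes'', takes time
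\[
\big(s_0\,g^4b^2+s\,b^2/g^2+s_1b^2\big)\,\polylog(b).
\]
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:fast}}
Divide the slots into groups of size $b=\lfloor m^{1/16}\rfloor$. A \emph{block} is the set of dense edges between two groups, possibly equal. We store each of the $O(N^2/b^2)$ blocks in the structure of Lemma~\ref{lem:rect}, created when the block is first updated. The term $s_0g^4b^2$ costs $m^{1/8+o(1)}$ per update.

Let $J$ be the current graph. If its sparse part has more than $2k\Delta+\beta k$ edges, then $J$ has no successor by Observation~\ref{obs:edges}. Otherwise we follow the proof of Theorem~\ref{thm:build}, changing only how a round is carried out. We examine the sparse edges one by one, and then visit the blocks.

A block that contains an edge of $H$ is examined edge by edge. There are at most $3\beta k$ such blocks per round. For any other block, we first test whether an insertion move applies to one of its edges. Such a move applies to $uv$ exactly when
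\[
\bar d(u)+\bar d(v)\le(1-\eta)\beta-\rho,
\]
or when $uv$ is $\cP$-external and $\bar d(u)+\bar d(v)\le\beta-\rho$.

This condition describes a union of $\Ot(1)$ rectangles, that is, products of a row set and a column set. Indeed, $\bar d$ takes $1/\gamma+1$ values, so each degree inequality is a union of that many rectangles. Also, label the parts of $\cP$ by strings of $O(\log m)$ bits. The edge $uv$ is external when the labels of $(u,0)$ and $(v,1)$ differ in some bit, and those of $(u,1)$ and $(v,0)$ differ in some bit. This is a union of $O(\log^2m)$ rectangles. Finally, an intersection of rectangles is a rectangle.

We query these rectangles. If all answers are ``no'', then examining the block would change nothing, and we skip it. At the first ``yes'' we examine the block edge by edge. This makes at least one move, and we charge the $\Ot(b^2)$ time to that move.

By Lemma~\ref{lem:search}, all rounds together cost $\Ot(k\Delta+N^2/g^2+\beta k\,b^2)$. Since $b^2\le m^{1/8}$, the theorem follows.
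\end{proofof}

\section{Conclusion}\label{sec:conclusion}

We have shown that update time $\Ot(m^{1/4})$ suffices for a ratio below $3/2$, and that with amortization the same ratio can be had in time $o(m^{1/4})$. The natural goal remains a $(1+\eps)$-approximation in time $m^{o(1)}$. We have not reached it, nor the intermediate goals of ratio $3/2-\Omega(1)$ in time $m^{1/2-\Omega(1)}$ and ratio $3/2+\eps$ in time $m^{1/4-\Omega(1)}$.

For sparsifiers like ours, a constant gain runs into a known combinatorial obstacle \cite{GKK12}. Suppose that Corollary~\ref{cor:static} held with a constant gain and $n^{2-\Omega(1)}$ edges. Then for a small constant $\eps$, a bipartite graph with $n$ vertices per side could not be the union of more than $n^{1-\Omega(1)}$ disjoint induced matchings of size $(1/2-\eps)n$. The best upper bound that we know for this number is $n^{1-o(1)}$ \cite{FHS17}.

A more approachable question is whether the speedup of Theorem~\ref{thm:amortized} can be obtained in the worst case.

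\appendix

\section{Proof of Lemma~\ref{lem:core}}\label{app:cores}

Both parts are variants of arguments in \cite{GP13,Sol18}.

\smallskip
\begin{proof}
(a) The graph has a vertex cover of size at most $2k$, which must contain every vertex of degree above $2k$. All other vertices mark all their edges. A vertex with an unmarked edge has marked $4k$ edges, so it has at least $2k$ neighbors in the core.

Take a maximum matching with as many core edges as possible. Suppose that it contains an edge $uv$ that is not marked at $u$. Its other edges cover at most $2k-2$ vertices, so we can replace $uv$ by a core edge at $u$. This is a contradiction.

(b) Light vertices mark all their edges. So if an edge of a maximum matching $M$ of $G$ is missing from $G'$, it has one light end and one heavy end $h$, and $h$ has $\Delta$ light neighbors in $G'$. Start from $M\cap G'$. Match each such $h$ in turn to a free light neighbor in $G'$, if there is one.

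The final matching covers at most $2\mu(G)$ light vertices, whose degrees sum to at most $4\theta\mu(G)$. Every $h$ that remains free has $\Delta$ edges to these vertices. So at most $4\theta\mu(G)/\Delta$ of them remain free.
\end{proof}

\section{Proof of Lemma~\ref{lem:rect}}\label{app:rect}

Let $g=2^{\lfloor c_2\sqrt{\log b}\rfloor}$ for a small constant $c_2>0$. We use two known facts.
\begin{enumerate}
\item For any $h$ and $\eps>0$, one can deterministically construct, in time $(h/\eps)^{O(1)}$, a nonempty multiset $T\subseteq\{0,1\}^h$ such that $\big|\sum_{t\in T}(-1)^{\langle t,w\rangle}\big|\le\eps|T|$ for every nonzero $w\in\{0,1\}^h$ \cite{NN93}.
\item An $N\times N^{0.1}$ and an $N^{0.1}\times N$ integer matrix with $O(\log N)$-bit entries can be multiplied deterministically in time $N^2\polylog(N)$ \cite{Cop82}; see \cite{Wil14} for an exposition.
\end{enumerate}
The first step is the counting method of Chan and Williams \cite{CW16}, in the form that we need.

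\begin{lemma}\label{lem:ov}
Let $A$ and $B$ be lists of at most $b$ vectors in $\{0,1\}^{g^4}$, each divided into at most $\lceil b/g\rceil$ groups of at most $g$ vectors. For all pairs consisting of a group of $A$ and a group of $B$, the numbers of pairs of vectors with disjoint supports can be computed deterministically in total time $(b^2/g^2)\polylog(b)$.
\end{lemma}

\begin{proof}
Take $T$ with $h=g^4$ and $\eps=1/(3g^2)$, so that $|T|=g^{O(1)}$. For groups $A'$ and $B'$ consider the integer
\[
F(A',B')=\sum_{u\in A'}\sum_{v\in B'}\sum_{t\in T}(-1)^{\langle t,\,u\wedge v\rangle}.
\]
The ratio $F/|T|$ is within $1/3$ of the desired count. Since $|F|\le g^2|T|$, it suffices to find $F$ modulo $2^p$, where $2^p>2g^2|T|$ and $p=O(\log g)$.

View $t$ as a set of coordinates, and write $u_I=\prod_{i\in I}u_i$. Then
\[
(-1)^{\langle t,\,u\wedge v\rangle}=\prod_{i\in t}(1-2u_iv_i)\equiv\sum_{I\subseteq t,\ |I|<p}(-2)^{|I|}u_Iv_I\pmod{2^p}.
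\]
Let $\kappa_I$ be $(-2)^{|I|}$ times the number of $t\in T$ that contain $I$. It follows that
\[
F(A',B')\equiv\sum_{|I|<p}\Big(\kappa_I\sum_{u\in A'}u_I\Big)\Big(\sum_{v\in B'}v_I\Big)\pmod{2^p}.
\]
There are at most $(g^4+1)^p=2^{O(\log^2g)}\le b^{1/20}$ sets $I$ when $c_2$ is small. So all these residues come from one matrix product with outer dimensions $\lceil b/g\rceil$ and inner dimension at most $b^{1/20}$. The two factors can be written down in time $b^{1.05+o(1)}$, and the second fact applies.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:rect}}
Until the first change, we answer ``no'' at once. Afterwards we keep a list of at most $g^4$ all-zero rectangles, and clear it at every change. Each row and each column stores a vector in $\{0,1\}^{g^4}$ recording which listed rectangles use it. An entry is \emph{uncovered} if it lies in no listed rectangle. Equivalently, the vectors of its row and its column have disjoint supports. Every $1$ is uncovered.

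Given a query $A\times B$, we count its uncovered entries, group by group, using Lemma~\ref{lem:ov}. If there are at most $b^2/g^4$ of them, we read the matrix on those pairs of groups that contain one. This reads at most $b^2/g^2$ entries and decides the query.

Otherwise we read all of $A\times B$ in time $O(b^2)$. If we find a $1$, the cost is charged to the answer ``yes''. If not, we add $A\times B$ to the list. Each addition covers more than $b^2/g^4$ new entries, so fewer than $g^4$ additions follow any one change. Their cost is charged to that change.
\end{proofof}

\end{document}
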